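\documentclass[11pt,letterpaper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{remark}{Remark}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\title{Regret Dichotomies in Metric Spaces via Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleinberg and Slivkins showed that the Lipschitz multi-armed bandit problem
obeys a dichotomy. If the completion of the metric space is compact and
countable, then every regret rate in $\omega(\log t)$ is achievable;
otherwise no rate in $o(\sqrt t)$ is. We give a short, self-contained proof in
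which countability is used directly, with no perfect sets, well-orderings or
ordinals. For the upper bound, we list the points and play the first one that
looks optimal. For the lower bound, we consider payoff functions shaped like
cones, and show that any algorithm has regret $o(\sqrt t)$ on only countably
many of them. One argument covers both compact and non-compact spaces. We also
derive the companion dichotomy for the Lipschitz experts problem.
\end{abstract}

\noindent{\bf Keywords:} multi-armed bandits, regret, metric spaces.

\section{Introduction}

In a stochastic multi-armed bandit (MAB) problem, an algorithm picks an arm in
each round and collects a random payoff. Its \emph{regret} $R(t)$ is its
expected shortfall over $t$ rounds, relative to the best expected payoff. With
finitely many arms, regret $O(\log t)$ is achievable~\cite{LR85,ACF02}. With
infinitely many arms some structure is needed. In the \emph{Lipschitz MAB
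problem}, the arms form a known metric space $(X,d)$ and the expected payoff is
a $1$-Lipschitz function of the arm.

Kleinberg and Slivkins~\cite{KS10} determined the spaces on which nearly
logarithmic regret survives. Their criterion mentions only compactness and
countability, but their proof reaches it through two other notions: topological
well-orderings for the algorithm, and perfect subspaces for the lower bound.
This raises a question.
\begin{itemize}
\item Can both halves of the dichotomy be read off from countability itself?
\end{itemize}

\xhdr{Our contributions.}
We show that they can. Let us first state the result, in the terminology
of~\cite{KS10}. We write $X^*$ for the completion of $X$; finite sets count as
countable.

\begin{definition}
A problem is \emph{$f$-tractable} if a single algorithm has regret
$R(t)=O(f(t))$ on every instance, where the implied constant may depend on the
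instance.
\end{definition}

\begin{theorem}[\cite{KS10}]\label{thm:MAB}
Let $(X,d)$ be a metric space. If $X^*$ is compact and countable, then the
Lipschitz MAB problem on $X$ is $f$-tractable for each $f\in\omega(\log t)$.
Otherwise, it is $g$-tractable for no $g\in o(\sqrt t)$.
\end{theorem}

The two conclusions exclude each other (take $f=g=t^{1/3}$), so each is
equivalent to its hypothesis. We prove the lower bound in a stronger form:
every algorithm has $R(t)>\sqrt t/24$ infinitely often on some instance. Thus
one instance defeats all $g\in o(\sqrt t)$ at once.

We also reprove the parallel result for the \emph{Lipschitz experts problem},
in which the algorithm sees more than its own payoff.

\begin{theorem}[\cite{KS10}]\label{thm:experts}
Let $(X,d)$ be a metric space. If $X^*$ is compact and countable, then the
Lipschitz experts problem on $X$ is $1$-tractable with double feedback.
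Otherwise, it is $g$-tractable for no $g\in o(\sqrt t)$, even with full
feedback.
\end{theorem}

\xhdr{The role of countability.}
Suppose $X^*$ is compact and countable, and list its points. There is a
\emph{first} optimal point on the list. Only finitely many points precede it,
so they are all worse by a fixed margin, and sampling eventually rejects them.
The later points may be arbitrarily close to optimal, but we never need to
reject those.

For the converse, think of the payoff function $\tfrac12-d(\cdot,\theta)$, a
cone with apex $\theta$. Two cones whose apexes are $\eps$ apart cannot be
reliably distinguished by time $t\approx\eps^{-2}$, so on one of them the regret
at that time is of order $\eps t\approx\sqrt t$. Hence the apexes for which
regret stays below $\sqrt t/24$ from time $n$ onward are well separated. In a
compact space there are finitely many of them, and so there are countably many
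over all $n$. A non-compact $X^*$ is handled by mapping $X$ densely into an
interval and using cones there.

\xhdr{Accessing the metric space.}
Both theorems concern the existence of algorithms, viewed as measurable maps
from histories to arms. Where the algorithm of~\cite{KS10} consults a covering
oracle and an ordering oracle, ours uses an arbitrary list of the points of
$X^*$, each given by approximations from $X$.

\xhdr{Related work and discussion.}
The closest work is~\cite{KS10} and its journal version~\cite{KSU19}; we know of
no other proof of the dichotomy. The proof in~\cite{KS10} has five parts:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item a reduction to complete spaces;
\item a topological equivalence, proved by transfinite recursion;
\item an algorithm for compact well-orderable spaces;
\item a multi-scale random construction on a tree of balls in a perfect subspace;
\item a separate lower-bound construction for non-compact spaces.
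\end{enumerate}
Here the first two are not needed. The third becomes a rule on a list, and the
last two become one pair of triangle inequalities. The fifth part
of~\cite{KS10} rules out regret $o(t)$, which is more than the dichotomy asserts.
We do not reprove that bound or the other results of that paper.

Our ingredients have precedents. Accepting the first hypothesis that fits the
data is Gold's identification by enumeration~\cite{Gold67}, used in statistics by
Cover~\cite{Cover73}. Exploration on a sparse fixed schedule goes back to
Robbins~\cite{Robbins52}. To our recollection, slightly super-logarithmic regret
for countably many arms already appears in Lai and Yakowitz~\cite{LY95}, and we
claim no novelty for that rate. Lemma~\ref{lm:two-point} is Le~Cam's two-point
method (see~\cite[Ch.~2]{Tsybakov09}). The counting step is a bandit analogue of
Vovk's theorem that an estimator is superefficient at only countably many
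parameter values~\cite[Corollary~2]{Vovk09}, which also rests on comparing two
parameters. For full feedback, we borrow from~\cite[Section~3]{KS10} the idea of
biasing random signs along a path in a tree. What is new here is the proof of
the dichotomies that results from combining these ideas.

\xhdr{Organization of the paper.}
Section~\ref{sec:prelims} fixes notation. Theorem~\ref{thm:MAB} follows from the
lower bound in Section~\ref{sec:LB} and the algorithm in Section~\ref{sec:UB}.
Section~\ref{sec:experts} is needed only for Theorem~\ref{thm:experts}. The
two-point calculation is in Appendix~\ref{sec:chi}.

\section{Preliminaries}\label{sec:prelims}

\xhdr{Bandits and experts.}
A Lipschitz MAB instance assigns to each arm $x\in X$ a payoff distribution on
$[0,1]$ whose mean $\mu(x)$ is $1$-Lipschitz in $x$. In round $t$ the algorithm
picks $x_t\in X$, as a measurable function of its past observations and a random
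seed, and observes a fresh sample from the distribution of $x_t$. Put
$\mu^*=\sup_X\mu$. The \emph{gap} of arm $x$ is $\Delta(x)=\mu^*-\mu(x)$, and the
regret is $R(t)=\E\sum_{s\le t}\Delta(x_s)$. Rates such as $f$ and $g$ are
positive functions on $\N=\{1,2,\ldots\}$.

A Lipschitz experts instance is a distribution over functions
$\pi:X\to[0,1]$ whose mean $\mu$ is $1$-Lipschitz. A fresh $\pi$ is drawn in each
round. With \emph{full feedback} the algorithm then sees all of $\pi$. With
\emph{double feedback} it sees $\pi$ at its \emph{bet} $x_t$ and at one more arm
of its choice, the \emph{peek}. Only bets count toward regret.

\xhdr{Metric spaces.}
A set is \emph{$r$-separated} if its distinct points are at distance at least
$r$. Recall that $X^*$ is compact if and only if, for each $r>0$, all
$r$-separated subsets of $X$ are finite. A $1$-Lipschitz function on $X$ extends
to a $1$-Lipschitz function on $X^*$ with the same supremum.

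\xhdr{Probability.}
Hoeffding's inequality~\cite{Hoeffding63} states that the average of $n$
independent $[0,1]$-valued random variables differs from its expectation by more
than $a$ with probability at most $2e^{-2na^2}$. For distributions $p,q$ with
full support on a countable set, let
\[
\chi^2(p,q)=\sum_\omega\frac{(p(\omega)-q(\omega))^2}{q(\omega)}
=\sum_\omega\frac{p(\omega)^2}{q(\omega)}-1.
\]
For Bernoulli distributions with means $a$ and $b$ this equals
$(a-b)^2/(b(1-b))$.

\section{Lower bound via counting cones}\label{sec:LB}

This section establishes the negative half of Theorem~\ref{thm:MAB}.

\begin{theorem}\label{thm:LB}
Suppose $X^*$ is non-compact or uncountable. Then there is an uncountable family
of Lipschitz MAB instances on $X$ with the following property. For any
algorithm, all but countably many of them have $R(t)>\sqrt t/24$ for infinitely
many $t$.
\end{theorem}

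We begin by finding a space in which to place the apexes.

\begin{lemma}\label{lm:map}
If $X^*$ is non-compact or uncountable, then there are an uncountable compact
metric space $(Y,\rho)$ of diameter at most $\frac14$ and a $1$-Lipschitz map
$\phi:X\to Y$ with dense image.
\end{lemma}

\begin{proof}
If $X^*$ is compact, take $Y=X^*$ and $\rho=\min(d,\frac14)$, and let $\phi$ be
the inclusion. Otherwise $X$ contains an infinite $r$-separated set
$\{z_1,z_2,\ldots\}$ for some $r\in(0,\frac14]$. Let $q_1,q_2,\ldots$ be dense in
the interval $Y=[0,r]$, and use McShane's extension formula
\[
\phi(x)=\min\Bigl\{r,\ \inf_j\,\bigl(q_j+d(x,z_j)\bigr)\Bigr\}.
\]
As an infimum of $1$-Lipschitz functions, $\phi$ is $1$-Lipschitz. Separation
gives $\phi(z_j)=q_j$ for all $j$.
\end{proof}

The next lemma compares two instances. Its standard proof is in
Appendix~\ref{sec:chi}.

\begin{lemma}\label{lm:two-point}
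Fix an algorithm, a time $t$, and two instances with gaps $\Delta,\Delta'$ and
regrets $R,R'$. Suppose that the feedback for playing $x$ is a fixed function of
$x$ and a fresh random outcome. The outcome has distribution $p_x$ in the first
instance and $p'_x$ in the second, both with full support on a countable set
$\Omega$. If
\[
\Delta(x)+\Delta'(x)\ge\eps
\quad\text{and}\quad
\chi^2(p_x,p'_x)\le\tfrac1{2t}
\qquad\text{for all }x\in X,
\]
then $R(t)+R'(t)\ge\eps t/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Take $Y$ and $\phi$ from Lemma~\ref{lm:map}. For each $\theta\in Y$, consider the
instance with Bernoulli payoffs of mean
\[
\mu_\theta(x)=\tfrac12-\rho(\phi(x),\theta)\ \in\ [\tfrac14,\tfrac12].
\]
This function is $1$-Lipschitz. Since $\phi(X)$ is dense, its supremum is
$\frac12$, and so the gap is $\Delta_\theta(x)=\rho(\phi(x),\theta)$.

Fix an algorithm, and let $R_\theta$ be its regret on this instance. Let
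$\theta\ne\theta'$ and $\eps=\rho(\theta,\theta')\le\frac14$. The triangle
inequality gives
\[
|\mu_\theta(x)-\mu_{\theta'}(x)|\ \le\ \eps\ \le\
\Delta_\theta(x)+\Delta_{\theta'}(x)\qquad\text{for all }x\in X.
\]
By the left inequality, the two payoff distributions of any arm have
$\chi^2\le\frac{16}{3}\eps^2\le8\eps^2$. So Lemma~\ref{lm:two-point} applies at
time $t=\lfloor1/(16\eps^2)\rfloor\ge1$. As $t\ge1/(32\eps^2)$, it yields
\begin{equation}\label{eq:pair}
R_\theta(t)+R_{\theta'}(t)\ \ge\ \eps t/2\ >\ \sqrt t/12.
\end{equation}
Now define
\[
E_n=\{\theta\in Y:\ R_\theta(t)\le\sqrt t/24\ \text{ for all }t\ge n\}.
\]
If $\theta$ and $\theta'$ both lie in $E_n$, then~\eqref{eq:pair} forces $t<n$,
that is, $\eps>1/(4\sqrt n)$. Thus $E_n$ is a separated subset of a compact
space, so it is finite. Therefore $\bigcup_nE_n$ is countable, and every $\theta$
outside this union has the required property.
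\end{proof}

\section{Tractability via the first optimal point}\label{sec:UB}

We turn to the positive half of Theorem~\ref{thm:MAB}.

\begin{theorem}\label{thm:UB}
If $X^*$ is compact and countable, then the Lipschitz MAB problem on $X$ is
$f$-tractable for each $f\in\omega(\log t)$.
\end{theorem}

Write $X^*=\{y_1,y_2,\ldots\}$, allowing repetitions. For all $j$ and $t$, fix an
arm $x_{j,t}\in X$ within distance $2^{-t}$ of $y_j$. To \emph{play index $j$} in
round $t$ means to play $x_{j,t}$. Given $f$, set
\[
k_t=\max\Bigl\{1,\ \Bigl\lfloor\inf_{s\ge t}
\bigl(f(s)/\ln(s+1)\bigr)^{1/3}\Bigr\rfloor\Bigr\},
\qquad
n_t=k_t^2\,\lceil2\ln(t+1)\rceil.
\]
Both sequences are non-decreasing, $k_t\to\infty$, and $k_tn_t=O(f(t))$.

\begin{algorithm}\label{alg:first}
In round $t$, do one of the following.
\begin{itemize}
\item \emph{Explore.} If some index $j\le k_t$ has been explored fewer than $n_t$
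times, play the least such index.
\item \emph{Exploit.} Otherwise, for each $j\le k_t$ let $\hat\mu_j$ be the
average of the $n_t$ payoffs obtained when exploring $j$. Play the least
$j\le k_t$ such that $\hat\mu_j\ge\max_{i\le k_t}\hat\mu_i-4/k_t$.
\end{itemize}
\end{algorithm}

The exploration rounds, and the arms played in them, do not depend on the
payoffs. By time $t$, only indices up to $k_t$ have been explored, each at most
$n_t$ times. So at most $k_tn_t$ of the first $t$ rounds are exploration rounds.

Fix an instance and extend $\mu$ to $X^*$. By compactness, $\mu$ attains the
value $\mu^*$. Let $m$ be the least index with $\mu(y_m)=\mu^*$.

\begin{lemma}\label{lm:first}
There is a $t_0$, depending on the instance, such that in each exploitation round
$t\ge t_0$ the algorithm plays index $m$ with probability at least $1-2t^{-3}$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ such that $\mu(y_j)\le\mu^*-\gamma$ for the finitely many
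$j<m$. Choose $t_0$ with $k_{t_0}>\max(m,8/\gamma)$. Consider an exploitation
round $t\ge t_0$, and write $k=k_t$ and $n=n_t$. Note that $k<t$, since $k$
indices have already been explored.

Each $\hat\mu_j$ is an average of $n$ independent payoffs. Because
$\sum_s2^{-s}=1$, its expectation is within $1/n\le1/k$ of $\mu(y_j)$. By
Hoeffding's inequality and a union bound, with probability at least
$1-2ke^{-2n/k^2}\ge1-2t^{-3}$ we have
\[
|\hat\mu_j-\mu(y_j)|\le2/k\qquad\text{for all }j\le k.
\]
Assume this event. Then $\hat\mu_m\ge\mu^*-2/k\ge\max_i\hat\mu_i-4/k$, so index
$m$ passes the test. Every $j<m$ fails it, because
$\hat\mu_j\le\hat\mu_m-\gamma+4/k<\hat\mu_m-4/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
Playing index $m$ in round $s$ costs at most $2^{-s}$, and any play costs at most
$1$. Hence
\[
R(t)\ \le\ t_0+k_tn_t+\sum_{s\ge1}\bigl(2^{-s}+2s^{-3}\bigr)\ =\ O(f(t)).
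\qedhere
\]
\end{proof}

Together, Theorems~\ref{thm:LB} and~\ref{thm:UB} prove Theorem~\ref{thm:MAB}.

\begin{remark}
The analysis used only that some listed point attains $\mu^*$. So when $X^*$ is
compact and uncountable, we can list any countable set of apexes and obtain
regret $O(f(t))$ on all of the corresponding cones. The countable exceptional set
in the proof of Theorem~\ref{thm:LB} therefore cannot be made smaller.
\end{remark}

\section{Lipschitz experts: proof of Theorem~\ref{thm:experts}}\label{sec:experts}

\xhdr{Algorithmic result.}
Let $X^*$ be compact and countable. Run Algorithm~\ref{alg:first} on the peeks,
with $f(t)=\sqrt t$. In round $t$, bet on $x_{j,t}$, where $j$ is the index chosen
in the latest exploitation round $s\le t$ (or $j=1$ if there is none). The round
$s$ is deterministic, and for large $t$ we have $s\ge t-k_tn_t\ge t/2\ge t_0$. By
Lemma~\ref{lm:first}, the expected gap of the bet is then at most
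$2^{-t}+16t^{-3}$. This is summable, so $R(t)=O(1)$.

\xhdr{Lower bound: the instances.}
Let $X^*$ be non-compact or uncountable, take $Y$ and $\phi$ from
Lemma~\ref{lm:map}, and fix $g\in o(\sqrt t)$. We now need a noise model under
which even the whole payoff function reveals little.

Any uncountable compact set $K\subseteq Y$ contains two disjoint uncountable
compact sets. Indeed, by compactness some $z\in K$ has only uncountable
neighborhoods in $K$. The set $\{y\in K:\rho(y,z)\ge1/n\}$ is uncountable for
some $n$, and it is disjoint from $\{y\in K:\rho(y,z)\le1/(2n)\}$.

Splitting repeatedly, starting from $Y$, we obtain non-empty compact sets $Y_u$
indexed by finite binary strings, such that $Y_{u0}$ and $Y_{u1}$ are disjoint
subsets of $Y_u$. Let $a_i>0$ be the least distance between $Y_{u0}$ and $Y_{u1}$
over all $u$ of length $i-1$. Let $h_u(x)=\rho(\phi(x),Y_u)\in[0,\frac14]$. Since
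$g\in o(\sqrt t)$, we can choose times $t_1<t_2<\cdots$ with
\begin{equation}\label{eq:times}
4^{-i}a_i\sqrt{t_i}\ >\ 4i\,g(t_i).
\end{equation}
Put $\delta_i=1/(2\sqrt{t_i})\le\frac12$.

For $\theta\in\{0,1\}^\N$, write $\theta|i$ for its prefix of length $i$. Set
$b_\theta(u)=\delta_{|u|}$ if $u$ is a prefix of $\theta$, and $b_\theta(u)=0$
otherwise. In each round, instance $\theta$ draws a non-empty string $u$ and a
sign $\sigma\in\{\pm1\}$ with probability
\[
p_\theta(u,\sigma)=4^{-|u|}\cdot\frac{1+\sigma b_\theta(u)}2,
\]
and uses the payoff function $\pi=\frac12-\sigma h_u$. These probabilities sum to
$1$, and each $\pi$ is $1$-Lipschitz with values in $[0,1]$. The mean payoff is
$\frac12-\Delta_\theta$, where
\[
\Delta_\theta(x)=\sum_{i\ge1}4^{-i}\delta_i\,h_{\theta|i}(x).
\]
The nested compact sets $Y_{\theta|i}$ have a common point $y$, and
$0\le\Delta_\theta(x)\le\rho(\phi(x),y)$. By density $\inf\Delta_\theta=0$, so
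$\Delta_\theta$ is indeed the gap.

\xhdr{Lower bound: counting.}
Fix a full-feedback algorithm, with regret $R_\theta$ on instance $\theta$.
Suppose $\theta$ and $\theta'$ first differ in position $i$. The $i$-th terms of
the two gaps give $\Delta_\theta+\Delta_{\theta'}\ge4^{-i}\delta_ia_i$
everywhere. The biases $b_\theta(u)$ and $b_{\theta'}(u)$ agree when $|u|<i$, and
both lie in $[0,\delta_i]$ otherwise. Hence
\[
\chi^2(p_\theta,p_{\theta'})
=\sum_u4^{-|u|}\,\frac{(b_\theta(u)-b_{\theta'}(u))^2}{1-b_{\theta'}(u)^2}
\le\tfrac43\,\delta_i^2<\frac1{2t_i}.
\]
By Lemma~\ref{lm:two-point} and~\eqref{eq:times},
\[
R_\theta(t_i)+R_{\theta'}(t_i)\ \ge\ \tfrac14\cdot4^{-i}a_i\sqrt{t_i}
\ >\ i\,g(t_i).
\]
For $n\in\N$ let
$F_n=\{\theta:R_\theta(t)\le n\,g(t)\text{ for all }t\ge n\}$. Since $t_i\ge i$,
the last display shows that two members of $F_n$ cannot first differ in a
position $i\ge2n$. So $F_n$ is finite. Thus $R_\theta(t)=O(g(t))$ holds for only
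countably many $\theta\in\{0,1\}^\N$, and the problem is not $g$-tractable.\qed

\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{ACF02} P.~Auer, N.~Cesa-Bianchi and P.~Fischer.
Finite-time analysis of the multiarmed bandit problem.
\emph{Machine Learning}, 47:235--256, 2002.

\bibitem{Cover73} T.~M. Cover.
On determining the irrationality of the mean of a random variable.
\emph{Annals of Statistics}, 1(5):862--871, 1973.

\bibitem{Gold67} E.~M. Gold.
Language identification in the limit.
\emph{Information and Control}, 10:447--474, 1967.

\bibitem{Hoeffding63} W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KS10} R.~Kleinberg and A.~Slivkins.
Sharp dichotomies for regret minimization in metric spaces.
In \emph{21st ACM-SIAM SODA}, 2010. Full version: arXiv:0911.1174.

\bibitem{KSU19} R.~Kleinberg, A.~Slivkins and E.~Upfal.
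Bandits and experts in metric spaces.
\emph{J. ACM}, 66(4), 2019. arXiv:1312.1277.

\bibitem{LR85} T.~L. Lai and H.~Robbins.
Asymptotically efficient adaptive allocation rules.
\emph{Advances in Applied Mathematics}, 6:4--22, 1985.

\bibitem{LY95} T.~L. Lai and S.~Yakowitz.
Machine learning and nonparametric bandit theory.
\emph{IEEE Trans. Automatic Control}, 40(7):1199--1209, 1995.

\bibitem{Robbins52} H.~Robbins.
Some aspects of the sequential design of experiments.
\emph{Bull. Amer. Math. Soc.}, 58:527--535, 1952.

\bibitem{Tsybakov09} A.~B. Tsybakov.
\emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{Vovk09} V.~Vovk.
Superefficiency from the vantage point of computability.
\emph{Statistical Science}, 24(1), 2009. arXiv:0808.2266.

\end{thebibliography}
\end{small}

\appendix
\section{The two-point method: proof of Lemma~\ref{lm:two-point}}\label{sec:chi}

It suffices to prove the bound for each value of the random seed and then
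average. With the seed fixed, the arm $x_s$ is a function of the earlier outcomes
$w_1,\ldots,w_{s-1}$, and this function is the same in both instances. The
sequence $w\in\Omega^t$ has probabilities $P(w)=\prod_sp_{x_s}(w_s)$ and
$P'(w)=\prod_sp'_{x_s}(w_s)$. Summing over $w_t$, then over $w_{t-1}$, and so on,
we get
\[
1+\chi^2(P,P')=\sum_w\frac{P(w)^2}{P'(w)}\le\Bigl(1+\frac1{2t}\Bigr)^t<2.
\]
By Cauchy--Schwarz, $\sum_w|P(w)-P'(w)|\le\sqrt{\chi^2(P,P')}<1$. Equivalently,
$\sum_w\min\{P(w),P'(w)\}>\frac12$. Since gaps are non-negative,
\[
R(t)+R'(t)\ \ge\ \sum_w\min\{P(w),P'(w)\}
\sum_{s\le t}\bigl(\Delta(x_s)+\Delta'(x_s)\bigr)\ \ge\ \frac{\eps t}2.
\tag*{$\square$}
\]

\end{document}
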